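\documentclass{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diver}{{\rm div}}
\newcommand{\ia}{({\rm i})}
\newcommand{\ib}{({\rm ii})}
\newcommand{\ic}{({\rm iii})}

\title{On the Hardy constant of fractal domains: \\ the case of an almost flat boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The Hardy constant $H(\Omega)$ of a domain $\Omega\subset\R^N$ is the largest $c$ such that
\[
\int_{\Omega}|\nabla u|^2dx \geq c\int_{\Omega}\frac{u^2}{\dist(x,\partial\Omega)^2}\,dx \; , \qquad u\in C^{\infty}_c(\Omega).
\]
We study it for domains whose boundary is $\eta$-flat at all scales. We prove two-sided bounds which, for homogeneous fractal boundaries of dimension $N-1+\delta$ with $\delta\asymp\eta^2$, give the law $\frac14-H\sim\frac14\delta\log\frac1\delta$ in every dimension. This determines asymptotically the Hardy constant of von Koch domains of small angle, and the best uniform Hardy constant of quasiconformal half-planes of small dilatation. It also gives the optimal modulus of flatness for the inequality of Brezis and Marcus. Finally we show that Ancona's inequality has extremal domains, and that no quasidisk is one of them.
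\end{abstract}

\section{Introduction}

Hardy's one-dimensional inequality shows that when $\Omega$ is a half-space we have
\begin{equation}
\int_{\Omega}|\nabla u|^2dx \geq c\int_{\Omega}\frac{u^2}{d^2}\,dx \; , \qquad u\in C^{\infty}_c(\Omega),
\label{hardy}
\end{equation}
with the sharp constant $c=1/4$. Here $d(x)=\dist(x,\partial\Omega)$. For a general domain $\Omega\subsetneq\R^N$, $N\geq 2$, the largest admissible $c$ is the Hardy constant $H(\Omega)$. It equals $1/4$ for convex domains, and the inequality with this constant extends to weakly mean convex domains \cite{bft}.

Smoothness can replace convexity at the price of a lower order term. Brezis and Marcus \cite{bm} proved that on a bounded $C^2$ domain
\begin{equation}
\int_{\Omega}|\nabla u|^2dx+\lambda\int_{\Omega}u^2dx \geq \frac14\int_{\Omega}\frac{u^2}{d^2}\,dx \; , \qquad u\in C^{\infty}_c(\Omega),
\label{bmi}
\end{equation}
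for some $\lambda\in\R$. For any bounded domain, the supremum of the constants that can replace $1/4$ in (\ref{bmi}), with $\lambda$ free, is the weak Hardy constant $H_w(\Omega)$ of Davies \cite{da}. By a partition of unity, it is the limit as $r\to0$ of the best constant in (\ref{hardy}) for functions supported in $\{d<r\}$.

In the plane, Ancona \cite{an} showed that $H(\Omega)\geq1/16$ whenever $\Omega$ is simply connected. Let $H^*$ be the infimum of $H(\Omega)$ over such domains. Barbatis and Tertikas \cite{bt} single out two problems; see also \cite{ba}.

\begin{description}
\item[{\rm (1)}] How is $H(\Omega)$ determined by the geometry of $\Omega$?
\item[{\rm (2)}] What is the value of $H^*$? Is there an extremal domain, that is, one with $H(\Omega)=H^*$?
\end{description}

The known answers to (1) concern fairly regular boundaries. Davies \cite{da} treated sectors and found the value $0.2054\ldots$ for the slit plane. In \cite{bt} it was proved that a non-convex quadrilateral has the Hardy constant of the sector at its non-convex vertex. Further families appear in \cite{av,bt2}, and lower bounds under a cone condition in \cite{ls}.

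Much less is known for fractal boundaries. Robinson \cite{ro} obtained the bound $H_w\leq(1+\delta)^2/4$ for Ahlfors regular boundaries of dimension $N-1+\delta$, and suggested that the von Koch snowflake might have a constant larger than $1/4$. Yessirkegenov \cite{ye} has recently excluded this, proving Davies' conjecture that $H_w\leq1/4$ for every bounded domain. To our knowledge the way in which the Hardy constant depends on the dimension of the boundary has not been found for any family of fractals.

We address this question for Reifenberg flat domains in any dimension. From now on $d$ is the signed distance to $\partial\Omega$, positive in $\Omega$. We call $\Omega$ {\em $\eta$-flat} if for every $\xi\in\partial\Omega$ and $r>0$ there is a unit vector $\nu(\xi,r)$ such that
\begin{equation}
|d(y)-(y-\xi)\cdot\nu(\xi,r)|\leq\eta r \; , \qquad y\in B(\xi,r).
\label{flat}
\end{equation}
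Up to a constant factor in $\eta$, this says that in each such ball the boundary lies in a slab of width $\eta r$, with $\Omega$ on one side and its complement on the other. We write
\[
L=\log\frac1\eta \; , \qquad E=\eta^2L^{1/2}\log L .
\]

The relevant geometric quantity is the growth of the area of $\partial\Omega$ when the resolution is refined. Fix a radial mollifier $\rho\geq0$ supported in the unit ball and let
\[
d_r=d*\rho_r \; , \qquad S_r=\{d_r=0\}.
\]
Thus $S_r$ is the boundary smoothed at scale $r$. Denoting area by $|\cdot|$ and the volume of the unit ball of $\R^{N-1}$ by $\omega$, we set
\[
\Theta(x,R)=\frac{|S_{\eta R}\cap B(x,R)|}{\omega R^{N-1}} \; , \qquad x\in S_R, \;\; R>0 .
\]
We recall that the Assouad dimension $\dim_A\partial\Omega$ is the infimum of the $s$ for which every set $\partial\Omega\cap B(\xi,R)$ can be covered by $C_s(R/r)^s$ balls of radius $r<R$. It is at least the Hausdorff dimension. Our main result is the following.

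\begin{theorem}
\label{thm1}
There are $\eta_0,C>0$, depending only on $N$ and $\rho$, with the following property. Let $\Omega\subset\R^N$ be $\eta$-flat, $\eta\leq\eta_0$, and let $\delta=\dim_A\partial\Omega-(N-1)$. Then
\begin{equation}
\frac{\delta L}{2}-CE \;\leq\; \frac14-H(\Omega) \;\leq\; \frac{\sup\Theta-1}{2}+CE ,
\label{main1}
\end{equation}
and $\sup\Theta-1\leq C\eta^2L$. Moreover
\begin{equation}
\Big|H(\Omega)-\frac14+\frac{\delta}{2}\log\frac1\eta\Big| \;\leq\; \frac{\sup\Theta-\inf\Theta}{2}+CE .
\label{main2}
\end{equation}
If $\Omega$ is bounded and (\ref{flat}) holds for small $r$, the same is true for $H_w(\Omega)$, with $\Theta$ restricted to small $R$.
\end{theorem}

One always has $\delta\leq C\eta^2$; cf.\ \cite{mv}. Consider a family for which $\delta\asymp\eta^2$ and which is homogeneous, in the sense that the oscillation of $\Theta$ is $o(\eta^2L)$. Then (\ref{main2}) reads
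\[
H(\Omega)=\frac14-\frac{1+o(1)}{4}\,\delta\log\frac1\delta .
\]
So a fractal boundary lowers the Hardy constant, by an amount which exceeds $\delta$ by a logarithmic factor and is to leading order a universal function of $\delta$.

Here is an explicit example. Divide the real line into unit segments. Replace each segment by four segments of equal length, turned by the angles $0,\vartheta,-\vartheta,0$, and repeat indefinitely. Let $K_{\vartheta}$ be the domain above the limiting von Koch curve.

\begin{corollary}
As $\vartheta\to0$ we have
\[
H(K_{\vartheta})=\frac14-\frac{1+o(1)}{8\log4}\,\vartheta^2\log\frac1\vartheta .
\]
\end{corollary}

Approximating $K_{\vartheta}$ we obtain polygons with $H<1/4$ whose non-convex angles are all arbitrarily close to $\pi$, in contrast with the theorem of \cite{bt}. The domains $K_{\vartheta}\times\R^{N-2}$ show that the bound $H\geq\frac14-C\eta^2\log\frac1\eta$ has the correct order in every dimension.

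We turn to problem (2). By a $k$-quasidisk we mean the image of a disk or a half-plane under a quasiconformal map of $\C$ whose complex dilatation is at most $k<1$ in modulus. Let $H_k$ be the infimum of $H(\Omega)$ over all unbounded $k$-quasidisks. Let $\Sigma^2$ be the maximal asymptotic variance of the Beurling transform. This constant governs the dimension of quasicircles \cite{iv}, and it is known that $0.879<\Sigma^2<1$ \cite{aipp,he}.

\begin{theorem}
\label{thm2}
$\ia$ As $k\to0$ we have
\[
H_k=\frac14-\frac{\Sigma^2+o(1)}{2}\,k^2\log\frac1k .
\]
$\ib$ There is a bounded simply connected domain with $H(\Omega)=H^*$. No quasidisk has this property: every $k$-quasidisk satisfies
\[
\log\frac{H(\Omega)}{H^*}\geq\Big(\frac{1-k}{1+k}\Big)^2\log\frac{1}{4H^*}>0 .
\]
\end{theorem}

Part (ii) answers the second question in (2). It implies that no simple polygon and no bounded Lipschitz domain is extremal. We do not determine $H^*$ itself.

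Our last theorem replaces the $C^2$ assumption in (\ref{bmi}) by a flatness condition which is optimal up to a constant factor.

\begin{theorem}
\label{thm3}
For $A>0$ consider the bounded domains in $\R^N$ which satisfy (\ref{flat}) for all small $r$ with
\begin{equation}
\eta=\eta(r)=\frac{A}{\log\frac1r\,\sqrt{\log\log\frac1r}} .
\label{modulus}
\end{equation}
There are $0<A_1<A_2$, depending only on $N$, such that:

$\ia$ if $A\leq A_1$, every such domain satisfies (\ref{bmi}) for some $\lambda$;

$\ib$ if $A\geq A_2$, there is such a domain on which (\ref{bmi}) fails for every $\lambda$.
\end{theorem}

The class in (i) contains the $C^{1,\gamma}$ domains, whose Hardy constant was studied in \cite{lp}. Since the modulus (\ref{modulus}) is not Dini, it also contains domains which are not Lipschitz.

Two facts lie behind Theorem \ref{thm1}. The first is that for a smooth approximation $D$ of $d$ and $u=D^{1/2}v$,
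\[
\int_{\Omega}|\nabla u|^2-\frac14\int_{\Omega}\frac{u^2}{d^2}\;\approx\;\int_{\Omega}D|\nabla v|^2-\frac14\int_{\Omega}|\nabla d-\nabla D|^2\frac{v^2}{D},
\]
because all terms of first order in $\eta$ are divergences. The second is that at distance $R$ from the boundary $\nabla D$ is the normal at scale $R$, whereas $\nabla d$ is the normal at the much smaller scale $\eta R$. Their mean square difference measures the area gained between the two scales, and this produces the logarithm.

Some of the tools are classical: the substitution $u=D^{1/2}v$ is a regularized form of the one in \cite{bm,bft}, and the relation between the variance of the normal and the dimension is familiar from the theory of quasicircles \cite{mc,aipp,iv}. The use of Harnack's inequality in Theorem \ref{thm2}(ii) follows an idea of Astala \cite{as}.

Section \ref{sec:lemmas} contains the auxiliary estimates, and the theorems are proved in Section \ref{sec:proofs}.

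\section{Auxiliary estimates}
\label{sec:lemmas}

The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $N$ and $\rho$. We always assume that $\eta\leq\eta_0$ with $\eta_0$ small. If (\ref{flat}) holds only for $r<r_0$, all radii and distances to the boundary are taken to be less than $cr_0$.

Except in Lemma \ref{lem:dim}, we allow $\eta$ in (\ref{flat}) to be a non-decreasing function of $r$ with $\eta(2r)\leq2\eta(r)$. In that case $\eta$, $L$ and $E$ are evaluated at $R$ in statements about a pair $(x,R)$, and at $d(y)$ in statements about a point $y\in\Omega$. This generality is needed only for Theorem \ref{thm3}.

Comparing the affine functions in (\ref{flat}) along a chain of nested balls we obtain
\begin{equation}
|\nu(\xi,r)-\nu(\xi',r')|\leq C\eta(r')\Big(1+\log\frac{r'}{r}\Big) , \qquad r\leq r', \;\; |\xi-\xi'|\leq100r' .
\label{normals}
\end{equation}
Convolution with $\rho_r$ preserves affine functions. Hence in $B(\xi,2r)$, $\xi\in\partial\Omega$,
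\begin{equation}
|d_r-d|\leq C\eta r \; , \qquad |\nabla d_r-\nu(\xi,r)|\leq C\eta \; , \qquad |\nabla^2d_r|\leq\frac{C\eta}{r},
\label{moll}
\end{equation}
with $\eta=\eta(r)$. Since $|d_r-d|\leq r$ everywhere, it follows that $S_r$ is a smooth hypersurface at Hausdorff distance at most $C\eta r$ from $\partial\Omega$.

Given $x\in S_R$ we use coordinates $y=(y',y_N)$ with origin $x$ and with $e_N$ in the direction of $\nabla d_R(x)$. In these coordinates we set
\[
Z=\{|y'|<20R,\ |y_N|<20R\} \; , \qquad W(x,R)=\{|y'|<R,\ R<y_N<2R\}.
\]
By (\ref{flat}), (\ref{normals}) and (\ref{moll}) we have $|d(y)-y_N|\leq C\eta R$ in $Z$.

\begin{lemma}
\label{lem:graph}
Let $x\in S_R$ and $\eta^2R\leq r\leq R$. Then $S_r\cap Z$ is the graph of a smooth function $g_r$ on $\{|z|<20R\}$, and

$\ia$ $|g_r|\leq C\eta R$, $\;|\nabla g_r|\leq C\eta(1+\log(R/r))$ and $|\nabla^2g_r|\leq C\eta/r$;

$\ib$ for $\zeta\in\partial\Omega\cap Z$ and $|z|<20R$,
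\[
\nu(\zeta,r)=e_N-(\nabla g_r(z),0)+O\Big(\eta\log\Big(2+\frac{|z-\zeta'|}{r}\Big)\Big);
\]

$\ic$ $\int_{|z|<R}|\nabla g_r|^2dz\leq C\eta^2LR^{N-1}$.
\end{lemma}
{\em Proof.} Within distance $2r$ of $\partial\Omega\cap B(0,40R)$, (\ref{normals}) and (\ref{moll}) give
\[
|\nabla d_r-e_N|\leq C\eta(1+\log(R/r))\leq\frac12 .
\]
So on each vertical segment of $Z$ the function $d_r$ changes sign and is increasing at each of its zeros. It therefore has exactly one zero, and (i) follows by implicit differentiation. The same monotonicity shows that
\begin{equation}
p\in Z , \;\; d(p)=O(\eta r) \quad\Longrightarrow\quad p_N-g_r(p')=O(\eta r).
\label{vert}
\end{equation}

Let $\zeta^*$ be a boundary point nearest to $(z,g_r(z))$. The unit normal of the graph at $(z,g_r(z))$ equals $\nu(\zeta^*,r)+O(\eta)$ by (\ref{moll}), and it equals $e_N-(\nabla g_r(z),0)+O(\eta^2L^2)$ by (i). By (\ref{vert}) we have $|\zeta-\zeta^*|\leq3(r+|z-\zeta'|)$. Two applications of (\ref{normals}) with $r'=r+|z-\zeta'|$ give (ii).

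For (iii) choose $J$ with $R/2<2^Jr\leq R$ and write $g_r=h_0+\dots+h_J$, where $h_j=g_{2^jr}-g_{2^{j+1}r}$ for $j<J$ and $h_J=g_{2^Jr}$. By (i), (\ref{vert}) and interpolation,
\[
|\nabla^mh_j(z)|\leq C\eta(2^jr)^{1-m} \; , \qquad m=0,1,2, \quad |z|<2R .
\]
Let $\phi\geq0$ be a smooth cut-off supported in $\{|z|<2R\}$, equal to one for $|z|<R$, with $|\nabla\phi|\leq C/R$. For $i\leq j$ we have
\[
\Big|\int\phi\,\nabla h_i\cdot\nabla h_j\,dz\Big|=\Big|\int h_i\,\diver(\phi\nabla h_j)\,dz\Big|\leq C\eta^22^{i-j}R^{N-1}.
\]
Since $J\leq CL$, summation gives (iii). $\hfill\Box$

\begin{lemma}
\label{lem:theta}
For $x\in S_R$ we have
\begin{equation}
\Theta(x,R)=1+\frac{1}{2\omega R^{N-1}}\int_{|z|<R}|\nabla g_{\eta R}|^2dz+O(\eta^2),
\label{theta}
\end{equation}
and so $-C\eta^2\leq\Theta-1\leq C\eta^2L$. Moreover
\begin{equation}
|S_R\cap B(y,s)|=\omega s^{N-1}(1+O(\eta^2)) \; , \qquad y\in\partial\Omega\cup S_{\eta R} , \;\; R/2\leq s\leq2R .
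\label{unit}
\end{equation}
\end{lemma}
{\em Proof.} Since $|g_{\eta R}|\leq C\eta R$, the projection of $S_{\eta R}\cap B(x,R)$ lies between the disks of radii $R(1-C\eta^2)$ and $R$. The area element is $1+\frac12|\nabla g_{\eta R}|^2+O(\eta^4L^4)$. This proves (\ref{theta}), and the bounds on $\Theta$ follow from Lemma \ref{lem:graph}(iii). For (\ref{unit}) we use the coordinates at a point of $S_R$ nearest to $y$ and argue in the same way, noting that $|y|\leq C\eta R$ and $|\nabla g_R|\leq C\eta$. $\hfill\Box$

\medskip

We next relate $\Theta$ to the dimension of the boundary.

\begin{lemma}
\label{lem:dim}
Let $\eta$ be constant and $\delta=\dim_A\partial\Omega-(N-1)$. For every Borel function $f\geq0$,
\begin{equation}
\int_{S_{\eta R}}f\,dS=\frac{1+O(\eta^2)}{\omega R^{N-1}}\int_{S_R}\Big(\int_{S_{\eta R}\cap B(x,R)}f\,dS\Big)dS(x).
\label{cascade}
\end{equation}
Furthermore
\begin{equation}
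\inf\Theta-1-C\eta^2\leq\delta L\leq\sup\Theta-1+C\eta^2 .
\label{dim}
\end{equation}
There is a constant $C_0$ such that $|\delta|<C_0\eta^2$ and
\begin{equation}
|S_r\cap B(\xi,R)|\leq CR^{N-1}(R/r)^{C_0\eta^2} \; , \qquad \xi\in\partial\Omega, \;\; r\leq R .
\label{area}
\end{equation}
\end{lemma}
{\em Proof.} Identity (\ref{cascade}) follows from Fubini's theorem and (\ref{unit}). Applied to characteristic functions of balls centred at $\xi\in\partial\Omega$, it gives
\[
(\inf\Theta-C\eta^2)\,|S_t\cap B(\xi,s-t)|\leq|S_{\eta t}\cap B(\xi,s)|\leq(\sup\Theta+C\eta^2)\,|S_t\cap B(\xi,s+t)| .
\]
Let $r\leq R/4$ and write $r=\eta^jt$ with $\eta R/4<t\leq R/4$. By Lemma \ref{lem:graph} both $|S_t\cap B(\xi,R/2)|$ and $|S_t\cap B(\xi,2R)|$ are comparable to $R^{N-1}$. Iterating $j$ times we obtain
\[
c\,(\inf\Theta-C\eta^2)^j\leq R^{1-N}|S_r\cap B(\xi,R)|\leq C(\sup\Theta+C\eta^2)^j ,
\]
where $j=L^{-1}\log(R/r)+O(1)$. As $\sup\Theta-1\leq C\eta^2L$, this proves (\ref{area}); the case $r>R/4$ is clear.

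By (\ref{unit}), the number of balls of radius $r$ needed to cover $\partial\Omega\cap B(\xi,R)$ lies between $cr^{1-N}|S_r\cap B(\xi,R/2)|$ and $Cr^{1-N}|S_r\cap B(\xi,2R)|$. Hence
\[
\log(\inf\Theta-C\eta^2)\leq\delta L\leq\log(\sup\Theta+C\eta^2).
\]
Since $(\eta^2L)^2\leq\eta^2$, this gives (\ref{dim}), and the bound on $|\delta|$ follows from Lemma \ref{lem:theta}. $\hfill\Box$

\medskip

The following lemma is the source of the logarithm in Theorem \ref{thm1}.

\begin{lemma}
\label{lem:grad}
Let $x\in S_R$ and $y\in W(x,R)$, and let $\zeta$ be a boundary point nearest to $y$. Then the unit vector $n=(y-\zeta)/d(y)$, which equals $\nabla d(y)$ for almost every $y$, satisfies
\[
|n-e_N|\leq C\eta L \; , \qquad n=e_N-(\nabla g_{\eta R}(y'),0)+O(\eta\log L).
\]
\end{lemma}
{\em Proof.} Let $t=d(y)$, so that $R/2\leq t\leq3R$ and $\zeta\in Z$. Since $d$ is $1$-Lipschitz,
\[
d(\zeta+h)\geq t-|h-tn|\geq h\cdot n-\frac{|h|^2}{2t} \; , \qquad h\in\R^N .
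\]
For $|h|\leq r$ we combine this with (\ref{flat}) to get $h\cdot(n-\nu(\zeta,r))\leq\eta r+r^2/(2t)$. Taking $r=\eta R$ we find
\[
|n-\nu(\zeta,\eta R)|\leq C\eta .
\]
Lemma \ref{lem:graph} with $z=\zeta'$ now gives $|n-e_N|\leq C\eta L$. Consequently $|y'-\zeta'|\leq C\eta LR$, and the second assertion follows from Lemma \ref{lem:graph}(ii) with $z=y'$. $\hfill\Box$

\medskip

We now define the smooth distance. Let $\{\varphi_j\}$ be a Whitney partition of unity of $\Omega$. Let $a_j$ be the affine function given by (\ref{flat}) for a ball which contains the support of $\varphi_j$ and has radius comparable to $d$ there. We set
\[
D=\sum_j\varphi_ja_j \; , \qquad w=\log\frac{d}{D} \; , \qquad \theta=D|\nabla w| .
\]
Writing $D=a_i+\sum_j\varphi_j(a_j-a_i)$ on the support of $\varphi_i$ and using (\ref{normals}), we see that
\begin{equation}
|w|+\big||\nabla D|-1\big|+d\,|\nabla^2D|\leq C\eta \;\;\mbox{ in }\Omega , \qquad \nabla D=e_N+O(\eta) \;\;\mbox{ in }W(x,R).
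\label{D}
\end{equation}
In particular $\theta=|\nabla d-\nabla D|+O(\eta)$. We denote
\[
Q(u)=\int_{\Omega}|\nabla u|^2-\frac14\int_{\Omega}\frac{u^2}{d^2} .
\]

\begin{lemma}
\label{lem:form}
There is a smooth vector field $X$ such that
\begin{equation}
|X|\leq C\eta \; , \qquad \Delta D=\diver X+O(\eta^2/d).
\label{X}
\end{equation}
If $v$ is Lipschitz with compact support in $\Omega$ and $u=D^{1/2}v$, then
\begin{equation}
Q(u)=\int_{\Omega}D|\nabla v|^2-\frac14\int_{\Omega}\frac{\theta^2v^2}{D}+O\Big(\int_{\Omega}\eta|v||\nabla v|+\int_{\Omega}\frac{\eta^2v^2}{d}\Big).
\label{form}
\end{equation}
\end{lemma}
{\em Proof.} Let
\[
X=D\big(\Delta D\,\nabla D-(\nabla^2D)\nabla D\big)+\frac12(|\nabla D|^2-1)\nabla D .
\]
The third derivatives cancel in the divergence, and we obtain
\[
\diver X=\Delta D+\frac32(|\nabla D|^2-1)\Delta D+D\big((\Delta D)^2-|\nabla^2D|^2\big).
\]
So (\ref{X}) follows from (\ref{D}). Since $|\nabla d|=1$ a.e.\ in $\Omega$, we have
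\[
\frac{u^2}{d^2}=Dv^2|\nabla\log d|^2=v^2\Big(\frac{|\nabla D|^2}{D}+2\nabla D\cdot\nabla w+\frac{\theta^2}{D}\Big).
\]
Expanding $|\nabla u|^2$ and integrating by parts, we arrive at the identity
\[
Q(u)=\int_{\Omega}D|\nabla v|^2-\frac14\int_{\Omega}\frac{\theta^2v^2}{D}-\frac12\int_{\Omega}v^2\Delta D+\frac12\int_{\Omega}w\,\diver(v^2\nabla D).
\]
The third integral is of the size of the error in (\ref{form}) by (\ref{X}), and so is the fourth by (\ref{D}). $\hfill\Box$

\medskip

For a function $f$ on $\Omega$ we denote by $\langle f\rangle(x,R)$ its mean value over $W(x,R)$. On the set of pairs $(x,R)$ with $x\in S_R$ we use the measure $d\mu=dS(x)\,dR/R$. The next lemma expresses $Q$ in terms of $\Theta$.

\begin{lemma}
\label{lem:main}
For every measurable $f\geq0$ on $\Omega$,
\begin{equation}
\int\langle f\rangle\,d\mu=\int_{\Omega}(1+O(\eta L))\frac{f}{d} .
\label{fubini}
\end{equation}
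If $v$ is Lipschitz with compact support in $\Omega$ and $u=D^{1/2}v$, then
\begin{equation}
\Big|Q(u)-\int_{\Omega}D|\nabla v|^2+\frac12\int(\Theta-1)\langle v^2\rangle\,d\mu\Big|\leq\frac12\int_{\Omega}D|\nabla v|^2+C\int_{\Omega}\frac{Ev^2}{d}.
\label{key}
\end{equation}
\end{lemma}
{\em Proof.} By Fubini's theorem the left-hand side of (\ref{fubini}) equals $\int_{\Omega}fK$, where
\[
K(y)=\int\frac{|\{x\in S_R:y\in W(x,R)\}|}{\omega R^N}\,\frac{dR}{R}.
\]
Fix $y$, let $t=d(y)$ and let $\zeta$ be a nearest boundary point. Only pairs with $t/3\leq R\leq2t$ and $|x-\zeta|\leq6R$ contribute. For these pairs the axis $e_N$ at $x$ is within $C\eta L$ of $(y-\zeta)/t$, by Lemma \ref{lem:grad} and (\ref{normals}). So in the coordinates at $x$ we have
\[
y_N=t+O(\eta R) \; , \qquad |y'|=|x-\zeta|+O(\eta LR).
\]
Using (\ref{unit}) we conclude that
\[
K(y)=(1+O(\eta L))\int_{t/2}^t\frac{dR}{R^2}=\frac{1+O(\eta L)}{t},
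\]
which proves (\ref{fubini}).

By Lemma \ref{lem:grad} and (\ref{D}), in $W(x,R)$ we have $\theta\leq C\eta L$ and
\[
\theta(y)=|\nabla g_{\eta R}(y')|+O(\eta\log L).
\]
We square and average. The Cauchy--Schwarz inequality, Lemma \ref{lem:graph}(iii) and (\ref{theta}) give
\[
\langle\theta^2\rangle=2(\Theta-1)+O(E).
\]
Moreover, by the $L^1$ Poincar\'e inequality on $W(x,R)$,
\[
\big|\langle\theta^2v^2\rangle-\langle\theta^2\rangle\langle v^2\rangle\big|\leq C\eta^2L^2R\,\langle|v||\nabla v|\rangle .
\]
Integrating with respect to $\mu$ and using (\ref{fubini}) we obtain
\[
\int_{\Omega}\frac{\theta^2v^2}{D}=2\int(\Theta-1)\langle v^2\rangle\,d\mu+O\Big(\int_{\Omega}\eta|v||\nabla v|+\int_{\Omega}\frac{Ev^2}{d}\Big).
\]
We insert this in (\ref{form}) and use $C\eta|v||\nabla v|\leq\frac12D|\nabla v|^2+C'\eta^2v^2/d$ to get (\ref{key}). $\hfill\Box$

\section{Proof of the Theorems}
\label{sec:proofs}

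{\bf\em Proof of Theorem \ref{thm1}.} The bound on $\sup\Theta$ is contained in Lemma \ref{lem:theta}, and (\ref{main2}) follows from (\ref{main1}) and (\ref{dim}). So it is enough to prove (\ref{main1}).

\medskip

(i) {\em The upper bound.} Let $u\in C^{\infty}_c(\Omega)$ and $v=D^{-1/2}u$. By (\ref{fubini}) and (\ref{D}) we have $\int\langle v^2\rangle d\mu=(1+O(\eta L))\int_{\Omega}u^2/d^2$. Hence (\ref{key}) gives
\[
Q(u)\geq-\Big(\frac{\sup\Theta-1}{2}+CE\Big)\int_{\Omega}\frac{u^2}{d^2},
\]
as required.

\medskip

(ii) {\em The lower bound.} Fix $\sigma$ with $-C_0\eta^2<\sigma<\delta$. Choose a ball $B(\xi,R_0)$ with $\xi\in\partial\Omega$, and rescale so that $R_0=1$. Let $\phi$ be a smooth cut-off with $0\leq\phi\leq1$ and $|\nabla\phi|\leq C$, equal to one on $B(\xi,2)$ and supported in $B(\xi,3)$. For $0<\epsilon<1$ we define
\[
\psi(t)^2=t^{\sigma}\min\{1,(t/\epsilon)^{2C_0\eta^2-\sigma}\} \; , \qquad v=\phi\,\psi(d),
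\]
and
\[
a(R)=\int_{S_R}\phi^2dS \; , \qquad M=\int_0^1\psi(R)^2a(R)\frac{dR}{R}.
\]
Note that
\begin{equation}
\sigma\leq\frac{t(\psi^2)'(t)}{\psi^2(t)}\leq2C_0\eta^2 .
\label{psi}
\end{equation}
By (\ref{area}) and (\ref{fubini}), both $M$ and $\int_{\Omega}v^2/d$ are finite. So is $\int_{\Omega}d|\nabla v|^2$. Cutting $v$ off in $\{d<s\}$ and letting $s\to0$, we see by dominated convergence that (\ref{key}) applies to $v$, and that $u=D^{1/2}v$ is an admissible test function for the Hardy quotient.

The mean $\langle v^2\rangle(x,R)$ vanishes unless $R\leq C$ and $|x-\xi|\leq C$, and by (\ref{psi})
\[
\langle v^2\rangle(x,R)=(1+O(\eta^2))\,\psi(R)^2\big(\phi(x)^2+O(R)\big).
\]
By (\ref{area}), the term $O(R)$ and the range $R\geq1$ contribute only $O(1)$ to the $\mu$-integral. Here and below the constants do not depend on $\xi$, $R_0$ or $\epsilon$. Therefore
\begin{equation}
\int_{\Omega}\frac{u^2}{d^2}=(1+O(\eta L))M+O(1) \; , \qquad \int_{\Omega}D|\nabla v|^2\leq C\eta^4M+C .
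\label{mass}
\end{equation}
Next, (\ref{cascade}) with $f=\phi^2$, together with (\ref{area}), gives
\[
\int_{S_R}\Theta\,\phi^2dS=(1+O(\eta^2))\,a(\eta R)+O(R^{1/2}) \; , \qquad R\leq1 .
\]
By (\ref{psi}) we have $\psi(R/\eta)^2\geq e^{\sigma L}\psi(R)^2$. Using (\ref{area}) for $\eta\leq R\leq1$ we get
\[
\int_0^1\psi(R)^2a(\eta R)\frac{dR}{R}\geq e^{\sigma L}\int_0^{\eta}\psi(R)^2a(R)\frac{dR}{R}\geq(1+\sigma L)M-CL .
\]
It follows that
\[
\int(\Theta-1)\langle v^2\rangle\,d\mu\geq(\sigma L-C\eta^2)M-CL ,
\]
and so, by (\ref{key}) and (\ref{mass}),
\begin{equation}
Q(u)\leq-\Big(\frac{\sigma L}{2}-CE\Big)M+CL .
\label{test}
\end{equation}

{\bf Claim.} $M$ can be made arbitrarily large by the choice of $\xi$, $R_0$ and $\epsilon$.

{\em Proof of Claim.} Suppose that $M\leq M_0$ for all choices. Let ${\cal N}(R)$ be the least number of balls of radius $R$ that cover $\partial\Omega\cap B(\xi,1)$. By (\ref{unit}) we have $a(R)\geq cR^{N-1}{\cal N}(R)$ for $R\leq1$. Letting $\epsilon\to0$ we get
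\[
\int_0^1R^{N-1+\sigma}{\cal N}(R)\frac{dR}{R}\leq CM_0 .
\]
Since ${\cal N}$ is monotone, ${\cal N}(R)\leq CM_0R^{1-N-\sigma}$. This holds for every ball $B(\xi,R_0)$ after rescaling, so $\delta\leq\sigma$. This contradiction proves the claim.

\medskip

Dividing (\ref{test}) by $\int_{\Omega}u^2/d^2$ and letting $M\to\infty$ we obtain $H(\Omega)-\frac14\leq-\frac12\sigma L+CE$. It remains to let $\sigma\to\delta$.

Finally let $\Omega$ be bounded and flat at small scales. Part (i) applies to all functions supported in a thin boundary strip. In part (ii) we may restrict $R_0$ to be as small as we like, since small balls determine the Assouad dimension of a compact set. This proves the statement about $H_w(\Omega)$. $\hfill\Box$

\bigskip

{\bf\em Proof of the Corollary.} The polygon of generation $n$ has sides of length $\ell_n=(2+2\cos\vartheta)^{-n}$, and the directions of consecutive sides differ by at most $2\vartheta$. Each side lies within $C\vartheta\ell_n$ of the arc of $\partial K_{\vartheta}$ which it generates. As is well known, it follows that $K_{\vartheta}$ is $\eta$-flat with $\eta=C\vartheta$. Up to $O(\eta)$, the vector $\nu(\zeta,r)$ is the normal of a side nearest to $\zeta$ in the first generation for which $\ell_n\leq r$. By self-similarity,
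\[
\delta=\frac{\log4}{\log(2+2\cos\vartheta)}-1=\frac{\vartheta^2}{4\log4}+O(\vartheta^4).
\]
In view of (\ref{main1}) it is enough to show that $\Theta-1\leq\vartheta^2L/(4\log4)+CE$.

Fix $(x,R)$ and let $n\leq m$ be the generations corresponding to the radii $R/L$ and $\eta R$. Then $m-n\leq L/\log4+C$. By Lemma \ref{lem:graph}(ii) and (\ref{normals}), $|g_{\eta R}'(z)|$ is equal, up to $O(\eta\log L)$, to the angle between the side of generation $m$ above $z$ and its ancestor of generation $n$.

On the descendants of a given side, this angle is a sum of $m-n$ independent variables taking the values $0,\vartheta,-\vartheta,0$ with equal probability. Its mean square is $(m-n)\vartheta^2/2$. The descendants have projections of equal length up to a factor $1+O(\eta)$, and the sides of generation $n$ that are involved have total projection at most $2R(1+C/L)$. The required bound now follows from (\ref{theta}). $\hfill\Box$

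\bigskip

For Theorem \ref{thm2} we recall some known facts. Let $\Omega$ be a $k$-quasidisk and let $\Pi$ be the corresponding disk or half-plane. By the usual reflection argument, there is a conformal map $f:\Pi\to\Omega$ which extends to a quasiconformal map of $\C$ with dilatation $k'\beta$, where
\[
k'=\frac{2k}{1+k^2} \; , \qquad |\beta|\leq1 , \qquad \beta=0\;\mbox{ on }\Pi .
\]
By \cite{ab}, the normalized maps $f_{\lambda}$ with dilatation $\lambda\beta$ depend holomorphically on $\lambda$ for $|\lambda|<1$. Here $f_0$ is the identity, and $f_{k'}=f$ up to a similarity. When $\Pi$ is the upper half-plane, the derivative of $f_{\lambda}''/f_{\lambda}'$ with respect to $\lambda$ at $\lambda=0$ is
\[
b(z)=-\frac2\pi\int_{\C\setminus\Pi}\frac{\beta(\zeta)}{(\zeta-z)^3}\,dA(\zeta).
\]
We use two results of Ivrii \cite{iv}.

(a) The supremum of the Hausdorff dimensions of the boundaries of $k$-quasidisks is $1+\Sigma^2k^2+o(k^2)$ as $k\to0$.

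(b) (Box lemma.) Uniformly in $\beta$ and in the interval $I\subset\R$, as $n\to\infty$,
\[
\frac{1}{|I|\log n}\int_I\int_{|I|/n}^{|I|}4t\,|b(s+it)|^2dt\,ds\leq\Sigma^2+o(1).
\]

{\bf\em Proof of Theorem \ref{thm2}: part (i).} Let $\Pi$ be the upper half-plane. The normalized maps $f_{\lambda}$ with $|\lambda|\leq1/2$ form a compact family. So the Schwarz lemma in $\lambda$ gives, for $s\in\R$, $t>0$ and $|z|\leq10$,
\begin{equation}
\Big|\frac{f(s+tz)-f(s)}{tf'(s+it)}-z\Big|\leq Ck \; , \qquad t\,\Big|\frac{f''}{f'}(s+it)-k'b(s+it)\Big|\leq Ck^2 .
\label{schwarz}
\end{equation}
We also have $t|b(s+it)|\leq C$. The first estimate shows that $\Omega$ is $\eta$-flat with $\eta=Ck$. The normal at $f(s)$ at scale $t|f'(s+it)|$ is $ie^{ih(s+it)}$, where $h=\arg f'$.

A M\"obius transformation sending a boundary point to infinity changes neither $k$ nor the Hausdorff dimension. Hence (a) and the first inequality in (\ref{main1}) give
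\[
\frac14-H_k\geq\frac{\Sigma^2-o(1)}{2}\,k^2\log\frac1k .
\]

For the opposite inequality we estimate $\Theta(x,R)$. Composing with similarities, we may assume that $R=1$, that $f(0)$ is a boundary point nearest to $x$, and that $f'(i)=1$. By (\ref{schwarz}),
\[
|\nabla h|=\Big|\frac{f''}{f'}\Big|\leq\frac{C\eta}{t} \; , \qquad |\log f'(s+it)|\leq C\eta(1+|\log t|) \; , \qquad |s|\leq2 , \;\; 0<t\leq2 .
\]
Let $z(s)$ be the projection of $f(s+i\eta)$ on the tangent line of $S_1$ at $x$. Then $z(0)=O(\eta)$ and $z'(s)=1+O(\eta L)$. By Lemma \ref{lem:graph}(ii) we have $|g_{\eta}'(z(s))|=|h(s+i\eta)|+O(\eta)$. So (\ref{theta}) gives
\[
\Theta(x,1)-1=\frac14\int_{-1}^1h(s+i\eta)^2ds+O(E).
\]
We apply Green's identity to $h^2$ and $t-\eta$ on the rectangle $(-1,1)\times(\eta,2)$. The top and the two sides contribute $O(\eta^2)$, and $\Delta h^2=2|f''/f'|^2$. Using (\ref{schwarz}) and (b) we obtain
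\[
\int_{-1}^1h(s+i\eta)^2ds=2\int_{-1}^1\int_{\eta}^2t\,\Big|\frac{f''}{f'}\Big|^2dt\,ds+O(\eta^2)\leq(\Sigma^2+o(1))\,k'^2L .
\]
Thus $\sup\Theta-1\leq(\Sigma^2+o(1))k^2L$, uniformly in $\Omega$. The second inequality in (\ref{main1}) completes the proof. $\hfill\Box$

\bigskip

{\bf\em Proof of Theorem \ref{thm2}: part (ii).} Choose simply connected domains $\Omega_j$ and functions $u_j\in C^{\infty}_c(\Omega_j)$ whose Hardy quotients are less than $H^*+1/j$. Shrinking $\Omega_j$ around the support of $u_j$ does not increase the quotient, so we may take $\Omega_j$ to be a simple polygon. By similarities we place these polygons in disjoint vertical strips, in such a way that they converge to a point from the right.

We join a leftmost point of each polygon to a rightmost point of the next one by a thin channel. The union $\Omega$ is bounded and simply connected. As the channels are narrowed, its distance function converges to that of $\Omega_j$ uniformly on the support of $u_j$. We may therefore arrange that the quotient of $u_j$ in $\Omega$ is less than $H^*+2/j$ for every $j$. Then $H(\Omega)=H^*$.

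Now let $\Omega=f_{k'}(\Pi)$ be a $k$-quasidisk and let $0\neq U\in C^{\infty}_c(\Pi)$. For $z\in{\rm supp}\,U$ choose measurably $\zeta(z)\in\partial\Pi$ so that $f_{k'}(\zeta(z))$ is a boundary point nearest to $f_{k'}(z)$. We set
\[
V_{\lambda}(z)=\Big|\frac{f_{\lambda}'(z)}{f_{\lambda}(z)-f_{\lambda}(\zeta(z))}\Big|^2 , \qquad
q(\lambda)=\frac{\int_{\Pi}U^2V_{\lambda}}{\int_{\Pi}|\nabla U|^2} \; , \qquad p=\frac{U^2V_{k'}}{\int_{\Pi}U^2V_{k'}} .
\]
By conformal invariance of the Dirichlet integral, $q(\lambda)\leq1/H(f_{\lambda}(\Pi))$, and $1/q(k')$ is the Hardy quotient of $U\circ f_{k'}^{-1}$ in $\Omega$. The function
\[
F(\lambda)=\log q(k')+\int_{\Pi}p\,\log\frac{V_{\lambda}}{V_{k'}}
\]
is harmonic for $|\lambda|<1$, and $F\leq\log q$ by Jensen's inequality. Hence $F\leq-\log H^*$ and $F(0)\leq\log4$. Harnack's inequality for the non-negative function $-\log H^*-F$ gives
\[
\log\frac{1}{q(k')H^*}\geq\frac{1-k'}{1+k'}\log\frac{1}{4H^*}=\Big(\frac{1-k}{1+k}\Big)^2\log\frac{1}{4H^*}.
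\]
We take the infimum over $U$. The right-hand side is positive, since $H^*<1/4$ by \cite{da} or by the Corollary. $\hfill\Box$

\bigskip

{\bf\em Proof of Theorem \ref{thm3}: part (i).} By a partition of unity it is enough to show that $Q(u)\geq0$ for $u$ supported in a sufficiently thin boundary strip. Let $\ell=\log(1/D)$. In such a strip (\ref{modulus}) gives $\eta^2L\leq CA^2/\ell^2$. So by (\ref{key}), (\ref{fubini}) and Lemma \ref{lem:theta},
\[
Q(u)\geq\frac12\int_{\Omega}D|\nabla v|^2-CA^2\int_{\Omega}\frac{v^2}{D\ell^2} \; , \qquad v=D^{-1/2}u .
\]
By (\ref{X}), as $d\to0$,
\[
\diver\frac{\nabla D-X}{\ell}=\frac{(\nabla D-X)\cdot\nabla D}{D\ell^2}+O\Big(\frac{\eta^2}{D\ell}\Big)=\frac{1+o(1)}{D\ell^2}.
\]
We multiply by $v^2$, integrate by parts and use the Cauchy--Schwarz inequality. In a thin enough strip this gives
\[
\int_{\Omega}\frac{v^2}{D\ell^2}\leq5\int_{\Omega}D|\nabla v|^2 .
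\]
Hence $Q(u)\geq0$ provided $CA^2\leq1/10$. $\hfill\Box$

\bigskip

{\bf\em Proof of Theorem \ref{thm3}: part (ii).} For $a>0$ let $\vartheta_n=a/(n\sqrt{\log n})$, and choose $n_0\geq2$ so that $\sum_{n\geq n_0}\vartheta_n^2\leq1$. We define
\[
G(s)=\sum_{n\geq n_0}\vartheta_n2^{-n}\sin(2^ns),
\]
and denote the partial sums by $G_n$. For large $n$ we have
\begin{equation}
|G-G_n|\leq C\vartheta_n2^{-n} \; , \qquad |G_n''|\leq C\vartheta_n2^n .
\label{lac}
\end{equation}
Let $\chi\in C^{\infty}_c(\R^{N-1})$ be a fixed function equal to one on $[-20,20]^{N-1}$. Take a smooth bounded domain with a large flat face, and replace that face by the graph of $\chi(y')G(y_1)$. By (\ref{lac}), the resulting domain $\Omega$ satisfies (\ref{flat}) at small scales with the modulus (\ref{modulus}) and $A=Ca$. Above the cube where $\chi=1$, the normal at scale $r\asymp2^{-n}$ is that of the graph of $G_n$, up to $O(\vartheta_n)$.

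The graph of $G$ has bounded length, since $\int_0^{2\pi}G'^2\leq\pi$. By (\ref{unit}), the part of $S_R$ above $[-15,15]^{N-1}$ therefore has area at most $C$ for all small $R$.

Let $R\asymp2^{-n}$ be small and let $\eta R\asymp2^{-m}$. Then $m-n\asymp\log n$, so $\vartheta_m\asymp\vartheta_n$. On any interval of length comparable to $R$ the functions $\cos(2^js)$, $j>n$, are almost orthogonal. Hence the mean square of $G_m'-G_n'$ on such an interval is
\[
\frac12\sum_{n<j\leq m}\vartheta_j^2+O(\vartheta_n^2)\geq\frac{ca^2}{n^2}.
\]
Suppose that $x\in S_R$ lies above $[0,2\pi]^{N-1}$ and that $|G_n'(x_1)|\leq1$. Near $x$ the normals at scales $\eta R$ and $R$ then differ by at least $c|G_m'-G_n'|-C\vartheta_n$. So Lemma \ref{lem:graph}(ii) and (\ref{theta}) give
\[
\Theta(x,R)-1\geq\frac{ca^2}{n^2}.
\]
By Chebyshev's inequality these points $x$ form a set of area at least $c$. At all other points $\Theta-1\geq-C\eta^2=o(n^{-2})$.

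Let $\phi$ be a fixed cut-off which equals one near the part of the graph above $[0,2\pi]^{N-1}$ and is supported above $[-10,10]^{N-1}$, away from the rest of the boundary. Fix $0\neq\psi\in C^{\infty}_c(1,2)$ and set
\[
v=\phi\;\psi\Big(\frac1T\log\frac1d\Big) \; , \qquad u=D^{1/2}v .
\]
Using (\ref{fubini}) and the estimates above we find that, as $T\to\infty$,
\[
\int_{\Omega}D|\nabla v|^2\leq\frac CT \; , \qquad \int(\Theta-1)\langle v^2\rangle\,d\mu\geq\frac{ca^2-o(1)}{T} \; , \qquad
\int_{\Omega}\frac{Ev^2}{d}+\int_{\Omega}u^2=\frac{o(1)}{T},
\]
with $C$ and $c$ independent of $a$. By (\ref{key}), for every fixed $\lambda$,
\[
Q(u)+\lambda\int_{\Omega}u^2\leq\frac{C-ca^2+o(1)}{T}.
\]
If we fix $a$ with $ca^2>C$, this is negative for large $T$. Hence (\ref{bmi}) fails for every $\lambda$. $\hfill\Box$

\end{document}
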